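\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bN{\mathbb N}
\def\SL{\mathrm{SL}}\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}\,}\def\tr{\mathrm{tr}}
\def\fl{\mathfrak l}\def\e{\varepsilon}\def\op{\oplus}\def\ot{\otimes}

\begin{document}

\title{Polarizable cubes in two and three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr, Pearlstein and Robles determined which pairs of limiting mixed Hodge structures occur on a nilpotent cone and one of its faces. We study all the faces at once. On every Mumford--Tate domain, two-variable nilpotent orbits define a partial order on the horizontal $\SL(2)\times\SL(2)$'s. We compute this order for every period domain, and so characterize the Hodge diamonds of two-variable orbits by linear conditions. In three variables there is no such characterization. We construct a family of $3$--cubes, linear in two parameters $l\le m$, whose members are polarizable exactly when $4^l\ge3^m$.
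\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective}

A nilpotent orbit $\exp(\sum z_jN_j)F$ in $\nu$ variables determines a limiting mixed Hodge structure on each of the $2^\nu$ faces of its cone. Kerr, Pearlstein and Robles \cite{KPR} organize the conjugacy classes of these structures into a \emph{$\nu$--cube}. Their main theorem concerns two nested faces. It says that the resulting \emph{polarized relation} $\preceq$ is always realized by commuting horizontal $\SL(2)$'s, so that on a period domain it can be tested on Hodge numbers \cite[\S\S3.3, 5.4]{KPR}.

That theorem does not compare faces which are not nested, and a whole cube need not come from commuting $\SL(2)$'s. The determination of the cubes that occur is put forward in \cite[\S8.1]{KPR} as the full classification problem, and \cite[\S1.1]{KPR} notes the lack of a formulation by Hodge numbers. We give such a formulation for $\nu=2$. We then prove that it has no analog for any $\nu\ge3$.

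\subsection{Definitions}

Let $D$ be a Mumford--Tate domain with group $G$. As in \cite{KPR}, we work over $\bR$ with $\bR$--split limits. Conjugacy is taken under $G(\bR)^+$, except that for a period domain we use the full isometry group. Let $\Psi_D$ be the set of conjugacy classes of horizontal $\SL(2)$'s. For a period domain its elements are the possible Hodge diamonds \cite[\S5.2]{KPR}.

A nilpotent orbit assigns an element of $\Psi_D$ to each subset of $\{1,\ldots,\nu\}$ \cite[\S3.1]{KPR}. We call such an assignment a \emph{realizable} cube. It is \emph{polarizable} if the $N_j$ can be taken linearly independent. A $2$--cube is written $\langle\alpha\mid\gamma\mid\beta\rangle$, where $\alpha$, $\beta$ and $\gamma$ are the classes of $N_1$, $N_2$ and $N_1+N_2$. For nontrivial $\alpha$ and $\beta$ the two notions differ only when $\alpha=\beta=\gamma$, a case settled in \cite[\S8.1]{KPR}.

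\subsection{A partial order}

Let $\Psi^{(2)}_D$ be the set of conjugacy classes of horizontal $\SL(2)\times\SL(2)$'s, which are classified in \cite[\S3.4]{KPR}. The two factors and the diagonal of $\rho\in\Psi_D^{(2)}$ give classes $\psi_1(\rho),\psi_2(\rho),\psi_{12}(\rho)\in\Psi_D$.

The $\SL(2)$--orbit theorem attaches two elements of $\Psi^{(2)}_D$ to an orbit $(F,N_1,N_2)$, one for each ordering of the variables. We call $[F,N_1,\hat N_2]$ the \emph{first end} and $[F,\hat N_1,N_2]$ the \emph{second end}. Write $\rho\trianglerighteq\rho'$ if some orbit has first end $\rho$ and second end $\rho'$. By \cite[\S3.5.2]{KPR}, the cube $\langle\alpha\mid\gamma\mid\beta\rangle$ is realizable if and only if
\begin{equation}\label{E:cube}
 \alpha=\psi_1(\rho),\quad \gamma=\psi_{12}(\rho),\quad \beta=\psi_2(\rho')
 \qquad\text{for some }\rho\trianglerighteq\rho'.
\end{equation}
The relation $\preceq$ is not transitive in general. The relation $\trianglerighteq$ is.

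\begin{theorem}\label{T:order}
For every Mumford--Tate domain $D$, the relation $\trianglerighteq$ is a partial order on $\Psi_D^{(2)}$.
\end{theorem}

\noindent The proof is given in \S\ref{S:order}.

\subsection{Period domains}

Let $D$ be a period domain of weight $n$, and let $S^a$ be the irreducible representation of $\SL(2)$ of dimension $a+1$. A class $\rho\in\Psi^{(2)}_D$ decomposes the underlying space as $\bigoplus S^a\ot S^b\ot H_{a,b}$, where $H_{a,b}$ is a polarized Hodge structure of weight $n-a-b$. It is determined by the numbers
\[
 \rho(a,b,r):=\dim H_{a,b}^{p,q},\qquad p+q=n-a-b,\quad p-q=r .
\]

\begin{theorem}\label{T:period}
On a period domain, $\rho\trianglerighteq\rho'$ if and only if there is a finitely supported function $v:\bN^2\times\bZ\to\bN$ such that
\begin{equation}\label{E:wave}
\begin{split}
 \rho(a,b,r)-\rho'(a,b,r)={}&v(a-1,b,r)+v(a+1,b,r)\\&-v(a,b-1,r)-v(a,b+1,r)
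\end{split}
\end{equation}
for all $a,b\ge0$ and all $r$. Here $v(-1,b,r)=v(a,-1,r)=0$.
\end{theorem}

For $\alpha\in\Psi_D$, let $\pi_\alpha(k,r)$ be the primitive Hodge--Deligne number with $p+q=n+k$ and $p-q=r$. Then
\[
 \pi_{\psi_1(\rho)}(a,r)=\sum_{0\le j\le b}\rho(a,b,r-b+2j),\qquad
 \pi_{\psi_{12}(\rho)}(k,r)=\sum_{S^k\subset S^a\ot S^b}\rho(a,b,r),
\]
and similarly for $\psi_2$. So \eqref{E:cube} and \eqref{E:wave} describe the realizable $2$--cubes by a homogeneous linear system in nonnegative integers. By Gordan's lemma, the realizable $2$--cubes of effective Hodge structures of a fixed weight form a finitely generated semigroup. When $\gamma$ is Hodge--Tate the unknowns can be eliminated. Put
\[
 \theta_\alpha(a,c):=\sum_{j\ge0}\big(\pi_\alpha(a+j,c-j)-\pi_\alpha(a+j,c+j+2)\big).
\]

\begin{corollary}\label{C:HT}
Let $\gamma$ be Hodge--Tate and let $\alpha,\beta\preceq\gamma$. Then $\langle\alpha\mid\gamma\mid\beta\rangle$ is realizable if and only if
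\[
 \theta_\alpha(a,b-1)+\theta_\beta(b,a-1)\ \ge\ \pi_\gamma(a+b-1,0)\qquad\text{for all }a,b\ge1 .
\]
\end{corollary}

\noindent Theorem \ref{T:period} and Corollary \ref{C:HT} are proved in \S\ref{S:period}.

\subsection{Three variables}

One would like a similar linear description for every $\nu$. It already fails for $\nu=3$.

\begin{theorem}\label{T:three}
There are $3$--cubes $\mu(l,m)$ of Hodge diamonds of weight $1201$, defined for integers $0\le l\le m$ with $m\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] All their Hodge numbers are linear functions of $(l,m)$.
\item[(b)] The diamond of the whole cone is Hodge--Tate, and every inclusion of faces gives a polarized relation.
\item[(c)] If $4^l\ge3^m$, then $\mu(l,m)$ is polarizable. Otherwise it is not realizable.
\end{enumerate}
\end{theorem}

\noindent The proof occupies \S\ref{S:three}. The number $\log4/\log3$ is irrational, so the set $\{l\le m,\ 4^l\ge3^m\}$ is not a finite union of translates of finitely generated semigroups. Every subset of $\bN^2$ definable in $(\bN,+)$ is such a union \cite{GS}. Moreover, for $\nu>3$, restriction to a face maps the realizable $\nu$--cubes onto the realizable $3$--cubes. This gives

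\begin{corollary}
Let $\nu\ge3$. The semigroup of realizable $\nu$--cubes of weight $1201$ is not finitely generated. It cannot be defined by finitely many rational linear inequalities and congruences, even with quantifiers over auxiliary integer variables.
\end{corollary}

\subsection{An example}

\begin{example}[Period domain for $\mathbf h=(1,2,2,1)$]
We use the names of \cite[\S5.2]{KPR} and take $\gamma=\mathrm{IV}_2$. The vectors $(\theta(1,0),\theta(1,2),\theta(2,1),\theta(3,0))$ of the nontrivial classes $\alpha\preceq\gamma$ are
\[
\begin{array}{ccccc}
 \mathrm I_1&\mathrm{II}_1&\mathrm{III}_0&\mathrm{IV}_1&\mathrm{IV}_2\\
 (1,0,0,0)&(0,1,0,0)&(1,1,1,0)&(0,1,1,1)&(1,1,1,1).
\end{array}
\]
By Corollary \ref{C:HT}, the realizable pairs $\{\alpha,\beta\}$ are those containing $\mathrm{IV}_2$, together with
\[
 \{\mathrm I_1,\mathrm{IV}_1\},\quad\{\mathrm{II}_1,\mathrm{III}_0\},\quad
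 \{\mathrm{III}_0,\mathrm{III}_0\},\quad\{\mathrm{III}_0,\mathrm{IV}_1\}.
\]
The version of \cite[\S8.3]{KPR} that we follow leaves $\{\mathrm I_1,\mathrm{II}_1\}$ undecided, and lists $\{\mathrm{IV}_1,\mathrm{IV}_1\}$ and $\{\mathrm I_1,\mathrm{III}_0\}$ as polarizable. The criterion excludes all three. For the last pair this can be seen directly: $N_1$ kills $I^{3,3}$ and $N_2^3=0$, so $(N_1+N_2)^3=0$.
\end{example}

\subsection{Earlier work and technical remarks}

\begin{enumerate}
\item[(i)] Brosnan, Pearlstein and Robles \cite{BPR} study the cones with a given $\SL(2)$--orbit. Cubes of Calabi--Yau type are studied in \cite{BGH,GRH}. In weight one a realizable cube is the rank function of a subspace arrangement (cf.~\cite{EGS}), so the problem contains matroid realizability when $\nu$ is unbounded. Theorem \ref{T:three} needs only three variables.
\item[(ii)] The proof of transitivity follows the pattern of Smale's argument for gradient flows \cite{Sm}. Kronheimer's flow for nilpotent adjoint orbits \cite{Kr} is a close analog.
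\item[(iii)] The construction in \S\ref{S:diag} is an equivariant form of the monad construction of instantons \cite{ADHM,CGK}; rotationally symmetric data are treated in \cite{La}. The sines in \S\ref{S:rect} were suggested by Rietsch's totally positive Toeplitz matrices \cite{Ri}. Total positivity is related to cyclic Lefschetz modules in two variables in \cite{MMSW}.
\item[(iv)] For a general Mumford--Tate domain, Theorem \ref{T:period} gives a necessary condition for each Hodge representation. We do not prove these conditions sufficient. We make no claim about rational or geometric realization, and have not tried to minimize the weight in Theorem \ref{T:three}.
\end{enumerate}

\section{Lefschetz modules}\label{S:lef}

Throughout, $\e_i$ is the $i$--th basis vector of $\bZ^\nu$, and $|p|=\sum p_i$.

\subsection{Definitions}

A \emph{Lefschetz module of degree $d$} in the variables $x_1,\ldots,x_\nu$ is a finite dimensional real vector space $M=\bigoplus M_k$, graded by weights $k\equiv d$ mod $2$, with the following structure. It has a nondegenerate symmetric form $Q$ pairing $M_k$ with $M_{-k}$, and commuting self-adjoint operators $x_i:M_k\to M_{k-2}$. For every positive combination $\ell$ of the $x_i$ and every $k\ge0$, we require that $\ell^k:M_k\to M_{-k}$ be bijective, and that $(-1)^{(d-k)/2}Q(u,\ell^ku)>0$ for $0\ne u\in M_k\cap\ker\ell^{k+1}$.

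After a change of signs in $Q$, this is an $\bR$--split Hodge--Tate nilpotent orbit of weight $d$ \cite[\S\S2--3]{Ca}. The diamond of the face $J$ is equivalent to the graded Jordan type of $\sum_{i\in J}x_i$. For an arbitrary $\bR$--split orbit of weight $n$, the real points of $\bigoplus_{|p-q|=r}I^{p,q}$ form a Lefschetz module. It is graded by $p+q-n$, and its form is the polarization twisted by the Weil operator and by signs.

For $p\in\bN^\nu$, the \emph{monomial module} $S^p$ is $\bR[x_1,\ldots,x_\nu]/(x_i^{p_i+1})$, with $1$ in weight $|p|$. It is the irreducible representation of $\SL(2)^\nu$ of highest weight $p$. If $|p|\equiv d$, it is a Lefschetz module: $Q(f,g)$ is $(-1)^{(d-|p|)/2}$ times the coefficient of $x^p$ in $fg$. We identify sums of monomial modules with representations. For $\nu=2$, the $i$--th end of $M$ is the unique such sum that is isomorphic to $M$ as a graded $\bR[x_i]$--module.

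\subsection{Known results}

We use three facts about a Lefschetz module $M$.
\begin{enumerate}
\item[(F1)] \emph{Descent} \cite[(1.16)]{CKS2}. The image $x_iM$, with $x_iM_k$ in weight $k-1$ and the form $(x_iu,x_iu')\mapsto Q(u,x_iu')$, is a Lefschetz module of degree $d-1$.
\item[(F2)] \emph{Purity} \cite[(1.13)]{CKS2}, \cite{KK}. The Koszul complex
\[
 M_k\to\bigoplus_i x_iM_k\to\bigoplus_{i<j}x_ix_jM_k\to\cdots,
\]
starting in degree $0$, has no cohomology in degrees less than $k$. Its last map is surjective, so it is exact if $k\ge\nu$.
\item[(F3)] \emph{Decomposition} \cite[Theorems 1.3--1.5, Corollaries 1.8 and 1.11]{AHL}. Let $\nu=3$. As a graded $\bR[x_1,x_2]$--module, $M\cong\bigoplus_cM^c\ot S^c$, where the $M^c$ are Lefschetz modules in $x_1,x_2$ and $S^c$ is regarded as a graded vector space. Also
\[
 P_c(M):=\ker x_3^{c+1}/(\ker x_3^c+x_3\ker x_3^{c+2}),
\]
with weights lowered by $c$ and the form $Q(\cdot,x_3^c\,\cdot)$, is a Lefschetz module of degree $d-c$ in $x_1,x_2$.
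\end{enumerate}

Write $\e_J=\sum_{i\in J}\e_i$. Applying (F2) to the descent $x^{s-(1,\ldots,1)}M$ gives
\begin{equation}\label{E:euler}
 \sum_{J\subset\{1,\ldots,\nu\}}(-1)^{|J|}\dim x^{s-\e_J}M_k=0\qquad\text{if all }s_i\ge1\text{ and }k\ge|s| .
\end{equation}
For $\nu=2$ it follows that
\begin{equation}\label{E:exact}
 0\to M_k\to x_1^aM_k\op x_2^bM_k\to x_1^ax_2^bM_k\to0
\end{equation}
is exact when $a,b\ge1$ and $k\ge a+b$. Indeed, the first map is injective because $\ell^{a+b-1}\in(x_1^a,x_2^b)$, the second is surjective, and the Euler characteristic is a sum of terms \eqref{E:euler}. See \cite{Hu} for more general kernel formulas.

\subsection{Ranks of monomials}

Let $W$ and $R$ be sums of monomial modules, and let $\nu\ge2$. We say that $M$ has \emph{type $(W,R)$} if, for each $i$,
\[
 M\op R[1]\op R[-1]\ \cong\ W
\]
as graded modules over the variables other than $x_i$. Here $[\pm1]$ shifts the weights by one.

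\begin{lemma}\label{L:rank}
If a Lefschetz module $M$ has type $(W,R)$, then
\[
 \dim x^sM_k=\dim x^sW_k-\dim x^sR_{k+1}-\dim x^sR_{k-1}\qquad\text{for all }k\ge|s| .
\]
\end{lemma}

\begin{proof}
This is clear if some $s_i=0$. By \eqref{E:euler} and induction, it suffices to show that the alternating sum in \eqref{E:euler} vanishes for $S^p$ in every weight $k'\ge|s|-1$. That sum counts the monomials $x^g$ of weight $k'$ with $g+s-(1,\ldots,1)=p$. Such a monomial has weight $|s|-\nu-|g|\le|s|-2$.
\end{proof}

\section{The partial order on $\Psi_D^{(2)}$}\label{S:order}

\subsection{Normal forms}

Let $(F,x,y)$ be an $\bR$--split nilpotent orbit on $D$. Let $\fl_k$ be the real points of $\mathfrak g^{k,k}$, and let $L$ be the connected group with Lie algebra $\fl_0$. Then $\fl=\bigoplus\fl_k$ is a Lefschetz module in $\ad x$ and $\ad y$, with $\fl_k$ in weight $2k$. The orbits of $L$ on $\fl_{-1}$ are semialgebraic submanifolds. The orbit $C=L(x+y)$ is open, and contains the open cone spanned by $x$ and $y$ \cite[Corollary 4.9]{Ro}. Conversely, since $L$ fixes $F$, any commuting pair in $\fl_{-1}$ whose open cone lies in $C$ defines a nilpotent orbit with $F$.

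We use the $\SL(2)$--orbit theorem (\cite[(4.20)]{CKS1}, \cite[\S4]{KPR}) in the following form. There are commuting standard triples, with nilnegative elements $e_i\in\fl_{-1}$ and neutral elements $h_i\in\fl_0$, such that $h_1+h_2$ acts on $\fl_k$ by $2k$ and
\[
 (x,y)=(e_1,e_2+\eta),\qquad\eta\in E_1 .
\]
Here $E_i$ is the sum of the negative $h_i$--weight spaces in $\fl_{-1}\cap\ker\ad e_i$. The first end is $[F,e_1,e_2]$.

Every expression of this form gives the same class. Indeed, by Kostant's argument, two choices of $h_1\in\fl_0$ are conjugate under $\exp(\fl_0\cap\ker\ad x\cap\mathrm{im}\,\ad x)$, and this group changes $y$ only by terms of negative weight. Likewise, the second end is computed by any expression $(e_1+\xi,e_2)$ with $\xi\in E_2$. Positive rescalings of $x$ and $y$ do not change the ends.

\begin{lemma}\label{L:rigid}
Let $\xi\in E_2$. Then $e_1$ lies in the closure of $L(e_1+\xi)$. If $e_1+\xi\in Le_1$, then the pair $(e_1+\xi,e_2)$ is $L$--conjugate to $(e_1,e_2)$.
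\end{lemma}

\begin{proof}
Let $\xi_j$ be the component of $h_2$--weight $-j$. Then $\Ad(s^{-h_2})(e_1+\xi)=e_1+\sum s^j\xi_j$ tends to $e_1$ as $s\to0$. If this curve lies in $Le_1$, its first nonzero term $\xi_j$ lies in the tangent space $[\fl_0,e_1]$. The $h_2$--weight space of weight $-j$ in $\ker\ad e_2$ is a graded direct summand of $\fl$ for the first triple. So $\xi_j=[g,e_1]$ for some $g\in\fl_0$ in that space. Now $\exp(-g)$ fixes $e_2$ and removes $\xi_j$, changing only later terms. Repeat.
\end{proof}

The same proof applies to the group of all graded linear automorphisms of a module. Hence \emph{a two-variable Lefschetz module with equal ends is isomorphic to them as a graded module}.

\begin{lemma}\label{L:open}
Let $(F,e_1,e_2+\eta)$ be a nilpotent orbit with $\eta\in E_1$. Let $(x,y)$ be a commuting pair in $\fl_{-1}$, sufficiently close to $(e_1,e_2+\eta)$, with $x\in Le_1$. Then $(x,y)$ is $L$--conjugate to $(e_1,e_2+\eta')$ with $\eta'\in E_1$, and $x+ty\in C$ for $0<t\le1$.
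\end{lemma}

\begin{proof}
Conjugate by a small element so that $x=e_1$. The component of $y$ of $h_1$--weight zero lies in the centralizer $\mathfrak z$ of the first triple, and is close to $e_2$. Since $[\mathfrak z\cap\fl_0,e_2]=\mathfrak z\cap\fl_{-1}$, a second small conjugation makes it equal to $e_2$. So we obtain $\eta'$ close to $\eta$. The element $t^{h_2/2}$ conjugates $e_1+t(e_2+\eta')$ to $e_1+e_2+\sum t^{j/2}\eta'_j$, where $\eta_j'$ has $h_1$--weight $-j$. For $\eta'=\eta$ and $0\le t\le1$ this is a compact path in the open set $C$. The path stays in $C$ for nearby $\eta'$.
\end{proof}

\subsection{Proof of Theorem \ref{T:order}}

Reflexivity is clear. By Lemma \ref{L:rigid}, the invariant $\dim Le_1$ strictly decreases from $\rho$ to $\rho'$ when $\rho\trianglerighteq\rho'$ and $\rho\ne\rho'$. This gives antisymmetry.

Suppose $\rho\trianglerighteq\rho'\trianglerighteq\rho''$. After conjugation, $\rho'$ is represented by $F$ and $e=(e_1,e_2)$, and the two orbits are
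\[
 P_+=(e_1+\xi,e_2),\qquad P_-=(e_1,e_2+\eta),\qquad \xi\in E_2,\ \eta\in E_1 .
\]

\emph{Step 1: coordinates.} Let $Z$ be the set of commuting pairs in $\fl_{-1}$. It is smooth wherever $x+y\in C$, since $\ad(x+y):\fl_{-1}\to\fl_{-2}$ is then surjective. For $s>0$ the linear maps
\[
 \tau_s(x,y):=\Ad(s^{-h_2})(x,s^{-2}y)=\Ad(s^{h_1})(s^2x,y)
\]
fix $e$, and preserve $Z$, nilpotent orbits and their ends. Write $T_eZ=T^+\op T^0\op T^-$ according to the sign of the exponent of $s$. Then $E_2\times0\subset T^+$ and $0\times E_1\subset T^-$.

Let $\pi(P)$ be the image of $P-e$ under a $\tau$--equivariant linear projection onto $T_eZ$. Choose an inner product making the $\tau$--weight spaces orthogonal. Then $\pi$ identifies a neighborhood $\mathcal U$ of $e$ in $Z$, on which $x+y\in C$, with a product of open balls $B^+\times B^0\times B^-$. Replacing $P_\pm$ by $\tau$--translates, we may assume $P_\pm\in\mathcal U$.

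\emph{Step 2: transversality.} Put $x=e_1+\xi$, and let $X\subset Z$ be the set of pairs with first entry in $Lx$. It is a vector bundle over $Lx$, hence a submanifold. We claim that
\begin{equation}\label{E:trans}
 T_{P_+}Z=T_{P_+}X+(E_2\times0).
\end{equation}
A tangent vector $(a,b)$ satisfies $[x,b]=[e_2,a]\in\fl_{-2}$. By \eqref{E:exact}, the kernel of $\ad x\,\ad e_2$ on $\fl_2$ is the sum of the kernels of $\ad x$ and $\ad e_2$. Taking orthogonal complements gives $[x,b]=[x,[e_2,g]]$ for some $g\in\fl_0$. Thus
\[
 (a,b)=([x,g],[e_2,g])+(0,b')+(a',0),\qquad[x,b']=[e_2,a']=0 .
\]
The first two terms are tangent to $X$. Modulo $E_2$, the element $a'$ centralizes the second triple, so it equals $[g',e_1]$ for some $g'\in\fl_0$ in that centralizer. The vector $([g',x],0)$ is tangent to $X$, and $[g',\xi]\in E_2$. This proves \eqref{E:trans}.

\emph{Step 3: gluing.} By \eqref{E:trans}, the projection $X\to T^0\op T^-$ is a submersion at $P_+$. So there is a continuous map $f$ from a small closed ball about $0$ in $B^-$ to $B^+$, such that the points $(f(w),0,w)$ of $\mathcal U$ lie in $X$ and Lemma \ref{L:open} applies to them. Symmetrically, there are points $(u,0,g(u))$ near $P_-$, for small $u\in B^+$, to which the lemma applies with the variables exchanged.

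For small $s$, the map $w\mapsto\tau_s^{-1}g(\tau_sf(w))$ sends the closed ball to itself. By Brouwer's theorem it has a fixed point $w$. Let $P=(x',y')\in\mathcal U$ have coordinates $(f(w),0,w)$. For $s\le s'\le1$ the point $\tau_{s'}\pi(P)$ stays in the product of balls, so $\tau_{s'}P$ stays in $\mathcal U$. Hence $x'+ty'\in C$ for $1\le t\le s^{-2}$. Moreover $\tau_sP$ has coordinates $(u,0,g(u))$, where $u=\tau_sf(w)$. Lemma \ref{L:open}, applied to $P$ and $\tau_sP$, gives $x'+ty'\in C$ for $0<t\le1$ and for $t\ge s^{-2}$. It also shows that the resulting nilpotent orbit has ends $\rho$ and $\rho''$.\qed

\section{Nilpotent orbits from diagrams}\label{S:diag}

\subsection{Diagrams}

Fix $d$ and $\nu\ge2$. Two points of $\bN^\nu$ are \emph{neighbors} if they differ by some $\pm\e_i$.

\begin{definition}
A \emph{diagram} consists of finite dimensional real vector spaces $R_t$ for $|t|\not\equiv d$ mod $2$, Euclidean spaces $U_p$ for $|p|\equiv d$, almost all zero, and linear maps $\iota_{t,p}:R_t\to U_p$ for neighbors $t,p$. Let $\langle t,t'\rangle_p$ be the bilinear form on $R_t\times R_{t'}$ pulled back from $U_p$. We require:
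\begin{enumerate}
\item[(D1)] The form $\Phi_{t,i}:=\langle t,t\rangle_{t+\e_i}$ is positive definite. It equals $\langle t,t\rangle_{t-\e_i}$ if $t_i>0$.
\item[(D2)] $\langle t,t+2\e_i\rangle_{t+\e_i}=0$.
\item[(D3)] If $t\ne t'$ have two common neighbors $p,p'$, then $\langle t,t'\rangle_p=\pm\langle t,t'\rangle_{p'}$, with the sign $+$ exactly when $|t|=|t'|$.
\end{enumerate}
The $t$ with $R_t\ne0$ are the \emph{vertices}, and the $p$ with $U_p\ne0$ are the \emph{cells}.
\end{definition}

\begin{proposition}\label{P:diag}
Given a diagram, put $W=\bigoplus U_p\ot S^p$ and $R=\bigoplus R_t\ot S^t$. There is a Lefschetz module of degree $d$ and type $(W,R)$.
\end{proposition}

\begin{proof}
Define module maps $\iota_i:R\to W$, lowering weights by one, by
\[
 \iota_i(u\ot f)=\iota_{t,t+\e_i}u\ot x_if+\iota_{t,t-\e_i}u\ot f,\qquad u\in R_t .
\]
Put $\iota=\sum\iota_i$ and $I=\iota(R)$. In $Q(\iota(u\ot f),\iota(u'\ot g))$, the two terms compared in (D1) or (D3) are multiples of the same coefficient of $fg$, and they cancel. The remaining terms vanish by (D2), or because $x_i^2=0$ on $S^{t+\e_i}$ when $t_i=0$. So $I$ is isotropic. Set $M=I^\perp/I$.

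By (D1) and (D2), $\iota_i$ is injective. It commutes with the factors $\SL(2)_j$ for $j\ne i$, and lowers the $i$--th weight by one. So it has a left inverse $\lambda$ that commutes with those factors and raises the $i$--th weight by one. Then $\lambda\iota-1$ raises the $i$--th weight, and is nilpotent. Thus $\iota$ is a split injection over the variables other than $x_i$. Dually, $W\to W/I^\perp\cong I^*$ is split. Hence $M$ has type $(W,R)$.

Fix a positive combination $\ell$ and its $\mathfrak{sl}_2$--action on $W$. The module $I$ is a sum of $\ell$--strings of length $j+1$ generated in weight $j-1$. A generator has the form $\ell u_1+u_2$, with $u_1$ and $u_2$ primitive of weights $j+1$ and $j-1$. It therefore lies in an $\mathfrak{sl}_2$--submodule of dimension at most $2(j+1)$. So the $\mathfrak{sl}_2$--submodule $W'$ generated by $I$ has dimension at most $2\dim I$. By the Hodge--Riemann relations, $Q$ is nondegenerate on $W'$. Hence $I$ is Lagrangian in $W'$, and $M\cong(W')^\perp$ as a graded $\bR[\ell]$--module with form. The Lefschetz conditions for $\ell$ follow.
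\end{proof}

\subsection{Rectangles}\label{S:rect}

Let $\nu=2$, let $A,B\ge1$ be integers, and let $p^0\in\bZ^2$ with $|p^0|\equiv d$. Consider the points
\[
 p^0+\alpha(\e_1-\e_2)+\beta(\e_1+\e_2),\qquad0\le\alpha\le A,\quad0\le\beta\le B .
\]
Take as vertices those with $\alpha,\beta\in\bZ+\frac12$, assume that they all lie in $\bN^2$, and set $R_t=\bR$. Take as cells those with $\alpha,\beta\in\bZ$ that lie in $\bN^2$; only corners can fail to do so. Put
\begin{gather*}
 [k]=\sin\frac{k\pi}{A+B},\qquad I=\alpha+\beta,\qquad J=A-\alpha+\beta,\\
 a=\sqrt{[\alpha][A-\alpha]},\qquad b=\sqrt{[\beta][B-\beta]} .
\end{gather*}
Since $[B-\beta]=[A+\beta]$, the product formula for sines gives $a^2+b^2=[I][J]$. Let $U_p$ be spanned by vectors indexed by $p-\e_1$, $p+\e_1$, $p-\e_2$, $p+\e_2$, with Gram matrix
\[
 \begin{pmatrix}[J]&0&a&b\\0&[J]&-b&a\\a&-b&[I]&0\\b&a&0&[I]\end{pmatrix},
\]
omitting the points that are not vertices. The matrix is positive semidefinite, of rank two at interior cells and rank one at boundary cells.

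This is a diagram. Condition (D1) holds with $\Phi_{t,1}=[J]$ and $\Phi_{t,2}=[I]$, since $J$ is constant along $\e_1$ and $I$ along $\e_2$. Condition (D2) is visible in the matrix. In (D3), the two cells have the same $\alpha$ if $|t|=|t'|$, and the same $\beta$ otherwise. We call this diagram an \emph{$A\times B$ rectangle}.

The ends of its Lefschetz module are $W-R\ot S^{\e_2}$ and $W-R\ot S^{\e_1}$. So the first end is
\begin{equation}\label{E:rect}
 S^{p^0}\op S^{p^0+A(\e_1-\e_2)+B(\e_1+\e_2)},
\end{equation}
where the first term is omitted if $p^0\notin\bN^2$. The function $v$ of \eqref{E:wave} is the indicator function of the vertices.

\section{Period domains}\label{S:period}

\subsection{Proof of Theorem \ref{T:period}: necessity}

We may treat each $|r|$ separately. So let $M$ be a two-variable Lefschetz module with ends $\rho$ and $\rho'$. These agree on the diagonal $\SL(2)$. The representation ring of $\SL(2)^2$ is the polynomial ring on $S^{\e_1}$ and $S^{\e_2}$. Hence
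\[
 \rho-\rho'=R\ot(S^{\e_1}-S^{\e_2})
\]
for a unique virtual representation $R=\sum v(t)S^t$. This is \eqref{E:wave}, and we must show $v\ge0$.

Fix $a,b\ge1$ and put $k=a+b-1$. Let $\theta(M)$, $\theta'(M)$ and $\pi(M)$ be the dimensions of
\[
 x_1^aM_k/\ell x_1^aM_{k+2},\qquad x_2^bM_k/\ell x_2^bM_{k+2},\qquad M_k/\ell M_{k+2} .
\]
By (F1), $\theta(M)$ is the multiplicity of $S^{b-1}$ in the graded space $x_1^aM$. So $\theta(M)=\theta(\rho)$, and likewise $\theta'(M)=\theta'(\rho')$.

We have $x_1^aS^{(i,j)}=S^{(i-a,j)}$, which is zero for $i<a$. Applying $x_1^a$ to $S^{(i,j)}\ot(S^{\e_1}-S^{\e_2})$ therefore gives the graded space $S^j$ if $i=a-1$, and zero otherwise. So $\theta(\rho)-\theta(\rho')=v(a-1,b-1)$.

On $S^{(i,j)}$ the three numbers vanish unless $i+j\in k+2\bN$. In that case $\theta$, $\theta'$ and $\pi$ are the indicator functions of
\[
 a-b<i-j\le k,\qquad-k\le i-j<a-b,\qquad|i-j|\le k .
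\]
Since $i-j\ne a-b$ by parity, $\theta(\rho')+\theta'(\rho')=\pi(\rho')$. Thus
\begin{equation}\label{E:v}
 v(a-1,b-1)=\theta(M)+\theta'(M)-\pi(M).
\end{equation}

It remains to show that the third quotient injects into the sum of the first two. Let $u\in M_k$ satisfy $x_1^au=\ell x_1^au_1$ and $x_2^bu=\ell x_2^bu_2$. The element $x_1^ax_2^b(u_1-u_2)$ has weight one in $x_1^ax_2^bM$ and is killed by $\ell$, so it vanishes. By \eqref{E:exact}, there is $u_0\in M_{k+2}$ with $x_1^au_0=x_1^au_1$ and $x_2^bu_0=x_2^bu_2$. Then $u-\ell u_0$ is killed by $x_1^a$ and $x_2^b$, hence by $\ell^k$. So $u=\ell u_0$.\qed

\subsection{Proof of Theorem \ref{T:period}: sufficiency}

We argue by induction on $\sum v$. The solution of \eqref{E:wave} is unique, so $v$ is even in $r$ and is supported where $a+b+r\not\equiv n$ mod $2$. Fix $r\ge0$ with $v(\cdot,\cdot,r)\ne0$. Drop $r$ from the notation, extend $v$ by zero to $\bZ^2$, and let $\Delta(p)$ be the right side of \eqref{E:wave} at $p\in\bZ^2$.

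Choose $t$ in the support of $v$ with $|t|$ maximal, and then with $t_1$ maximal. Then $\Delta(t+\e_1)=v(t)>0$. For $i,j\ge0$ put
\[
 t^{ij}=t-i(\e_1-\e_2)-j(\e_1+\e_2),\qquad v_{ij}=v(t^{ij}),
\]
so that $\Delta(t^{ij}-\e_1)=v_{ij}+v_{i+1,j+1}-v_{i+1,j}-v_{i,j+1}$. Let $Y$ be the Young diagram of all $(i,j)$ such that $v_{i'j'}>0$ whenever $0\le i'\le i$ and $0\le j'\le j$. The sum over $Y$ telescopes:
\[
 \sum_{(i,j)\in Y}\Delta(t^{ij}-\e_1)=v_{00}+\sum_{(i,j)\text{ maximal in }Y}v_{i+1,j+1}-\sum_{(i,j)\text{ minimal outside }Y}v_{ij}.
\]
The last sum is zero. Hence $\Delta(t^{ij}-\e_1)>0$ for some $(i,j)\in Y$.

Take the $(i+1)\times(j+1)$ rectangle with $p^0=t^{ij}-\e_1$. Its vertices lie in the support of $v$. Since $\rho\ge\Delta$ on $\bN^2$, its first end \eqref{E:rect} is contained in $\rho(\cdot,\cdot,r)$. Tensor its Lefschetz module with the irreducible polarized real Hodge structure of weight $n-d$ with $p-q=\pm r$. Then add the complementary summand of $\rho$. The result is an orbit on $D$ showing $\rho\trianglerighteq\rho''$, where the pair $(\rho'',\rho')$ has a smaller nonnegative $v$. By induction $\rho''\trianglerighteq\rho'$, and Theorem \ref{T:order} gives $\rho\trianglerighteq\rho'$.\qed

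\subsection{Proof of Corollary \ref{C:HT}}

By \cite[\S3.3]{KPR}, there are $\rho$ and $\rho'$ with diagonal $\gamma$, $\psi_1(\rho)=\alpha$ and $\psi_2(\rho')=\beta$. They are supported on $r=0$. They are unique, because $\pi_\alpha(a,\cdot)$ is the character of $\sum_b\rho(a,b,0)S^b$, and similarly for $\beta$. By the Clebsch--Gordan rule, $\theta_\alpha(a,c)$ is the multiplicity of $S^c$ in $x_1^a\rho$. The computation leading to \eqref{E:v} now shows that the stated inequalities say exactly that $v\ge0$.\qed

\section{Three variables}\label{S:three}

We join rectangles into a closed figure in $\bN^3$. Certain ratios of determinants change along each rectangle, and their total change around the figure must be trivial. The rectangles bound these changes by powers of $2$ and $3$.

\subsection{The cubes $\mu(l,m)$}

Put $d=1201$, and identify $(a,b)\in\bZ^2$ with $(200+a,400+b,600-a-b)$. Let $o_1,\ldots,o_8$ be the points
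\[
 (1,0),\ (11,0),\ (11,10),\ (40,10),\ (40,20),\ (23,20),\ (23,-30),\ (1,-30),
\]
and let $\bar o_j$ be their mirror images under $(a,b)\mapsto(b,a)$. Call these sixteen points \emph{corners}. The \emph{segments} of the figure are the \emph{sides} $o_jo_{j+1}$ and $\bar o_j\bar o_{j+1}$, with indices mod $8$, and the \emph{rungs} $\bar o_jo_j$.

Each segment lies in a plane $p_i=\text{const}$, with $i=3$ for the rungs. Each corner lies on three segments, one for each $i$. The only other intersections are the \emph{crossings} $(1,-8)$, $(23,10)$, $(30,20)$ and their mirror images, each of which lies on two segments. Rungs $1$ and $3$ have two lattice points, and rung $6$ has four. Call these three rungs \emph{special}. At $o_1$, $o_3$ and $o_6$ the sides leave in the directions $\e_3-\e_2$ and $\e_1-\e_3$.

In the plane of each segment place $m$ two-variable diagrams, called \emph{sheets}. The vertices of a sheet with $|t|=d-1$ are the $A$ lattice points of the segment. The \emph{drop} of a sheet on rung $j$ is the value of $\Phi_{t,2}/\Phi_{t,1}$ at $\bar o_j$ divided by its value at $o_j$. For an $A\times B$ rectangle it is $([B]/[1])^2$. We choose the sheets as follows.
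\begin{itemize}
\item On rungs $1$ and $3$, take $l$ rectangles of size $2\times2$ (drop $2$) and $m-l$ of size $2\times1$ (drop $1$).
\item On rung $6$, take $m$ rectangles of size $4\times2$ (drop $3$).
\item On rung $2$, which has twelve lattice points, take $m$ copies of the following diagram. All spaces are $\bR$, and $\iota_{t,t\pm\e_1}=1$. The maps $\iota_{t,t\pm\e_2}$ are $1$ at the six vertices nearest $\bar o_2$, and $\cos\omega$ at the other six. There is one exception: the lower common neighbor of the two middle vertices has $U_p=\bR^2$, and the two maps to it are unit vectors at angle $\omega\in[0,\pi/2)$. The drop $\kappa=\cos^{-2}\omega$ can be any number $\ge1$.
\item On every other segment, take $m$ rectangles of size $A\times1$.
\end{itemize}

By the vertices and cells of a segment we mean those of the direct sum of its sheets. Call a neighbor of a vertex \emph{used} if it is a cell of some segment, and \emph{free} otherwise. The figure has the following properties.
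\begin{enumerate}
\item[(i)] If a vertex $t$ has a used neighbor $p$, then some segment has both $t$ and $p$.
\item[(ii)] If two distinct vertices have common neighbors and all of these are used, then the two vertices belong to one segment.
\item[(iii)] If a cell $p$ belongs to several segments, call the rung among them its \emph{owner}; if there is no rung, choose either side. Each of the other segments is a side that meets the owner at a neighbor of $p$.
\item[(iv)] Near a special rung, its plane contains no vertices or neighbors of vertices other than its own.
\end{enumerate}
These are checked at one crossing, ordinary corner or special rung at a time, since any two of these are at distance at least $7$. Only two configurations need attention, up to mirror image. For $j=1,3,6$, the vertex $o_j-2\e_1$ lies in the plane of a side, but two steps behind its end in the first coordinate. The sides at the two ends of rung $1$ or $3$ lie in adjacent parallel planes, but leave in opposite directions.

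Let $v(t)$ be the dimension of $R_t$ in any segment containing $t$. For a used cell, let $w(p)$ be the dimension of $U_p$ in its owner, or in its only segment. For a free one, let $w(p)$ be the sum of $v$ over its neighbors. These numbers are linear in $(l,m)$, and $w(p)\ge v(p-\e_i)+v(p+\e_i)$. Put $W=\sum w(p)S^p$ and $R=\sum v(t)S^t$. Then
\[
 \sigma_i:=W-R\ot S^{\e_i}
\]
is an actual representation of $\SL(2)^3$, hence a Hodge--Tate orbit of weight $d$.

Define $\mu(l,m)$ on a proper subset $J\subset\{1,2,3\}$ to be the diamond of the face $J$ of $\sigma_i$, for any $i\notin J$. On the full set use any $i$. The result does not depend on $i$. Any two nested faces occur in a single $\sigma_i$, so parts (a) and (b) of Theorem \ref{T:three} hold.

\begin{lemma}\label{L:type}
A Lefschetz module $M$ of degree $d$ realizes $\mu(l,m)$ if and only if it has type $(W,R)$.
\end{lemma}

\begin{proof}
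By the Krull--Schmidt theorem, type $(W,R)$ means that $M\cong\sigma_i$ over the variables other than $x_i$, for each $i$. This implies that $M$ realizes $\mu(l,m)$. We prove the converse for $i=3$; the other cases are the same.

Write $M\cong\bigoplus M^c\ot S^c$ as in (F3). Replacing each $M^c$ by its first or second end gives representations $\sigma$ and $\sigma'$ of $\SL(2)^3$. By Theorem \ref{T:period}, $\sigma-\sigma'=R'\ot(S^{\e_1}-S^{\e_2})$ for an actual representation $R'$. The Jordan types of $x_1$ and $x_1+x_2$ on $\sigma$, and of $x_2$ on $\sigma'$, are those on $\sigma_3$. With $h_i$ the neutral elements, we get
\[
 2\dim R'=\tr_{\sigma'}h_2^2-\tr_\sigma h_2^2=\tr_{\sigma'}h_2^2+\tr_\sigma h_1^2-\tr_\sigma(h_1+h_2)^2=0 .
\]
So $\sigma=\sigma'$. By the remark after Lemma \ref{L:rigid}, $M\cong\sigma$ over $\bR[x_1,x_2]$.

Now $\sigma$ and $\sigma_3$ agree on each of the three subgroups in which two factors are identified. In particular, the highest weights of $\sigma$, like those of $\sigma_3$, lie in the box $[168,242]\times[368,442]\times[538,631]$. The character of $S^a\ot S^b$, multiplied by $(z-z^{-1})^2$, is
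\[
 z^{a+b+2}+z^{-a-b-2}-z^{b-a}-z^{a-b}.
\]
For $i<j$, every value of $p_j-p_i$ on the box is positive and smaller than every value of $p_i+p_j$. So the multiplicity function $f$ of $\sigma-\sigma_3$ has sum zero along every line with direction $\e_i\pm\e_j$.

The directions $\e_i-\e_j$ show that $\sigma$, like $\sigma_3$, is supported on $d-4\le|p|\le d$. The directions $\e_i+\e_j$ show that $\sum f(p)T^p$ is divisible by $\prod_{i<j}(1-T_iT_j)$. A nonzero multiple of this product has two terms whose degrees differ by at least $6$. Hence $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:three}(c): existence}

Assume $4^l\ge3^m$, and choose $\kappa\ge1$ with $\kappa^m3^m=4^l$. We assemble the sheets into one diagram.

\emph{Vertices.} The \emph{ratio} of a sheet in a plane $p_i=\text{const}$ is the function $\Phi_{t,i+2}/\Phi_{t,i+1}$, with indices mod $3$. On a side it is constant. Rescaling all the maps of a sheet in one direction multiplies its ratio by any positive constant. At a corner, the lines $R_t$ of three sheets can be identified compatibly with their forms exactly when the product of the three ratios is $1$. At a crossing only one form is shared, and there is no condition.

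Give all sheets ratio $1$ at the corners $\bar o_j$, and identify the $k$--th sheets there and at the crossings. Then travel $m$ times around the polygon $o_8o_1\cdots o_8$, using the $k$--th sheet of each side and rung on the $k$--th circuit. At each corner, scale the sheet of the next side so that the identification is possible. In total, the ratio on the side $o_8o_1$ is multiplied by the drops on the even rungs and divided by those on the odd rungs. This factor is $\kappa^m3^m/4^l=1$. So the last circuit closes up with the first.

\emph{Used cells.} Take $U_p$ from the owner. By (iii), any other segment containing $p$ is a side meeting the owner at a neighbor $t$ of $p$. For a side, $\iota_{t,p}$ is bijective. So its space embeds isometrically in $U_p$ as the image of $R_t$. By (i), all maps to $U_p$ are now defined. The conditions (D1)--(D3) within each segment are preserved.

\emph{Free cells.} Put $U_p=\bigoplus R_t$, summed over the neighbors of $p$. The off-diagonal block for $t,t'$ is prescribed by (D3) if they have a used common neighbor, and is zero otherwise. If one of $t\pm\e_i$ is free, then both are, by (i). So $\Phi_{t,i}$ has not yet been chosen. Take it so large that all the forms on free cells are positive definite.

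By (ii), every condition now holds. Proposition \ref{P:diag} gives a Lefschetz module $M$ of type $(W,R)$, which realizes $\mu(l,m)$. Every monomial of degree $d$ in two of the variables vanishes on $M$, whereas $\ell^d\ne0$. So $x_1,x_2,x_3$ are linearly independent.\qed

\subsection{Proof of Theorem \ref{T:three}(c): the inequality}

Let $M$ realize $\mu(l,m)$. By Lemma \ref{L:type} it has type $(W,R)$.

\emph{Step 1: forms along a segment.} We describe a rung, in a plane $p_3=c$; for the sides, permute the indices cyclically. Let $p^1,\ldots,p^{A+1}$ be its cells with $|p|=d$, ordered in the direction $\e_1-\e_2$. Let $p^0$ and $p^{A+2}$ be the next points of that line. On $K=M_d\cap\ker x_3^{c+1}$ put
\[
 Q_j(u,u')=Q(u,x^{p^j}u').
\]
The module $P_c(M)$ has type $(P_c(W),P_c(R))$, given by the restrictions of $w$ and $v$ to the plane. For $i\le j$, let $P_{ij}$ be its descent by $x_1^{p^i_1}x_2^{p^j_2}$. This is a Lefschetz module of degree $j-i$, and Lemma \ref{L:rank} gives its graded dimensions.

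For $1\le i\le j\le A+1$, the top weight space of $P_{ij}$ has dimension $(j-i+1)m-(j-i)m=m$. So all these spaces are one quotient $E$ of $K$, and $Q_1,\ldots,Q_{A+1}$ are positive definite on $E$. At the vertex $t$ between $p^j$ and $p^{j+1}$, put
\[
 f_3(t)=\det Q_{j+1}/\det Q_j .
\]
Define $f_1$ and $f_2$ on the sides in the same way.

For $2\le j\le A$, the middle weight space of $P_{j-1,j+1}$ has dimension $w_j:=w(p^j-\e_1-\e_2)$, and its form has exactly $m$ positive squares. Under $(u,u')\mapsto x_2u+x_1u'$ this form pulls back to
\[
 G_j=\begin{pmatrix}Q_{j-1}&Q_j\\Q_j&Q_{j+1}\end{pmatrix}.
\]
Taking the Schur complement gives
\begin{equation}\label{E:schur}
 B_j:=Q_jQ_{j-1}^{-1}Q_j-Q_{j+1}\ge0,\qquad\mathrm{rank}\,B_j\le w_j-m .
\end{equation}
So $\delta_k:=f_3(\bar o_k)/f_3(o_k)\ge1$ for every rung $k$. On rungs $5$ and $7$ all $w_j=m$, so $\delta_5=\delta_7=1$. On the sides also $w_j=m$: the only larger cells of a side are $o_k-\e_1$ and $\bar o_k-\e_2$ for $k=1,3,6$, and these do not lie between two of its vertices. So $f_1$ and $f_2$ are constant along sides.

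\emph{Step 2: corners.} We claim that $f_1f_2f_3=1$ at each corner $t$. Let $T_i=M_d/\ker x^{t+\e_i}$, with the inner product $Q(\cdot,x^{t+\e_i}\,\cdot)$. By Lemma \ref{L:rank}, $\dim T_i=m$ and $\dim x^tM_d=2m$. So the image $\Gamma$ of $M_d$ in $T_1\op T_2\op T_3$ has dimension at most $2m$.

By Step 1, the image of $K$ is the graph of an isomorphism $g_3:T_1\to T_2$, and $f_3(t)=|\det g_3|^{-2}$ in orthonormal bases. Likewise $\Gamma$ contains the graphs of $g_1:T_2\to T_3$ and $g_2:T_3\to T_1$. The first two graphs span $\Gamma$. The elements of their span with zero second component are $(u,0,-g_1g_3u)$. Hence $g_2g_1g_3=-1$, which proves the claim.

Take the alternating product of these identities around each of the two polygons. The factors $f_1$ and $f_2$ cancel, and we obtain
\begin{equation}\label{E:loop}
 \delta_1\delta_3=\delta_1\delta_3\delta_5\delta_7=\delta_2\delta_4\delta_6\delta_8\ \ge\ \delta_6 .
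\end{equation}

\emph{Step 3: $\delta_1,\delta_3\le2^l$.} On these rungs $Q_0=Q_4=0$, by (iv) and Lemma \ref{L:rank}. For the same reason, the graded dimensions of $P_{04}$ are
\[
 l\,(1,2,2,2,1)+(m-l)\,(1,3,3,3,1).
\]
So $P_{04}$ has no primitive part in weight zero, and its middle form has exactly $m$ positive squares. Under $(x_2^2,x_1x_2,x_1^2)$ this form pulls back to
\[
 \begin{pmatrix}0&Q_1&Q_2\\Q_1&Q_2&Q_3\\Q_2&Q_3&0\end{pmatrix}.
\]
Choose a basis with $Q_2=1$. The first and third blocks already contribute $m$ positive squares, so the Schur complement gives $Q_1Q_3+Q_3Q_1\ge1$. The matrix $Q_1Q_3$ is diagonalizable over $\bR$. Evaluating the inequality on its eigenvectors shows that its eigenvalues are at least $\frac12$. Since $w_2=m+l$, \eqref{E:schur} shows that at most $l$ of them differ from $1$. Hence $\delta_k=1/\det(Q_1Q_3)\le2^l$.

\emph{Step 4: $\delta_6\ge3^m$.} Here $Q_0=Q_6=0$, and $P_{06}$ has graded dimensions $m\,(1,2,2,2,2,2,1)$. Define $G_1$ and $G_5$ by the same formula as before; both are nondegenerate. So $x_2^2E\op x_1x_2E$ is the whole space of weight two, and it contains $x_1^2E$. This gives a recurrence $Q_{j+2}=Q_{j+1}X+Q_jY$ for $0\le j\le4$, with fixed matrices $X$ and $Y$. Hence
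\[
 G_{j+1}=G_j\begin{pmatrix}0&Y\\1&X\end{pmatrix}\qquad(1\le j\le4),
\]
and the numbers $|\det G_j|$ form a geometric progression. Multiply the $Q_j$ by a suitable positive geometric progression. This leaves $\delta_6$ unchanged and makes every $|\det G_j|=1$.

Put $q_j=(\det Q_j)^{1/m}$. Then $q_1=q_5=1$, and $(\det B_j)^{1/m}=1/q_{j-1}$. Minkowski's determinant inequality for $Q_{j+1}+B_j$ gives
\[
 q_j^2\ge1+q_{j-1}q_{j+1}\qquad(j=2,3,4).
\]
So $q_2q_4\ge1+q_3$ and $q_3^2\ge2+q_3$. Thus $q_3\ge2$, and $\delta_6=(q_2q_4)^m\ge3^m$.

Steps 3 and 4, together with \eqref{E:loop}, give $4^l\ge3^m$.\qed

\end{document}
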